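# Blow-up profiles without symmetry for semilinear heat equations with general nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the space-time profile of solutions of $u_t-\Delta u=f(u)$ near an arbitrary blow-up point, with an explicit remainder and without any symmetry assumption. The nonlinearity may grow like a power, like an exponential, or arbitrarily fast. The result covers time-increasing solutions in every dimension and all nonnegative solutions in the subcritical range. We also prove that, for exponential nonlinearities in dimensions $n\le2$, blow-up in the Cauchy problem is always of type I. In that case neither symmetry nor monotonicity is needed.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open and let $u\ge0$ be a classical solution of
$$u_t-\Delta u=f(u)\quad\text{in }\Omega\times(0,T).$$
A point $a\in\Omega$ is a *blow-up point* if $u$ is unbounded in every neighbourhood of $(a,T)$. Put $G(u)=\int_u^\infty ds/f(s)$. Blow-up is of *type I* if $G(\sup u(t))\ge c(T-t)$.

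### Known results

Chabi [C1] considered $f(u)=e^uL(e^u)$, with $L$ slowly varying at a prescribed rate. For radially nonincreasing solutions with $u_t\ge0$, he proved
$$u(x,t)=G^{-1}\Big(T-t+\frac{|x|^2}{4|\log|x|^2|}\Big)+o(1).\tag{1}$$
The analogue for $u^pL(u)$ is due to Chabi and Souplet [CS].

The most general profile theorem I know is Chabi's [C2]. It assumes that $f/\log f$ is convex at infinity and that $f'G=q+o(|\log G|^{-\alpha})$ with $\alpha>1/2$. For radially nonincreasing solutions, with either $u_t\geq0$ or $q$ subcritical, it gives
$$u(x,t)=(1+o(1))\,G^{-1}\Big(T-t+\frac{|x|^2}{4q|\log|x|^2|}\Big).\tag{2}$$

Without symmetry, Fujishima, Ichiya and Ioku [FII] obtain the leading term $G(u)\sim T-t$ for $|x-a|=O(\sqrt{T-t})$. They assume type I blow-up, a similar rate for $f'G$, and $q\ge(n+2)/4$.

For scale-invariant nonlinearities, nonradial expansions go back to [FK, HV, V]. For $f=e^u$, type I blow-up is known for time-increasing solutions [FM], for $n=1$ [HV], and for radial solutions when $3\le n\le9$ [FP, FuK]. For nonmonotone solutions with $n=2$, it is a hypothesis in [C1, C2, FII].

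### New results

Throughout we assume:

**(H)** $f\in C^1([0,\infty))$. For large $u$, $f$ is $C^2$, positive and convex, and $G(u)<\infty$. Moreover $f'(u)G(u)\to q\in[1,\infty)$ as $u\to\infty$.

No rate of convergence is required. The nonlinearities of [C1, C2] satisfy (H). Set
$$\Lambda(\sigma)=\log f(G^{-1}(\sigma)),\qquad\text{so that}\quad\Lambda(\sigma)\sim q|\log\sigma|\quad(\sigma\to0).$$

**Theorem 1.** *Let $a$ be a blow-up point. Assume one of the following.*

* **(A)** *$u_t\ge0$ near $(a,T)$.*
* **(B)** *$q>\max\{1,(n+2)/4\}$.*
* **(C)** *$n\le2$, $q=1$, and near $(a,T)$, wherever $u$ is large, $G(u)\ge c(T-t)$ and $|\nabla\log G(u)|\le C(T-t)^{-1/2}$.*

*Write $\tau=T-t$ and $d=(|x-a|^2+\tau)^{1/2}$. As $d\to0$, we have $u\to\infty$, $u_t/f(u)\to1$, and the following.*

*(i) There is an orthogonal projection $\Pi$, of rank $k\in\{0,\dots,n\}$, such that*
$$G(u(x,t))=\tau+\frac{|\Pi(x-a)|^2-2k\tau}{4\Lambda(d^2)}+O\Big(\frac{d^2\log|\log d|}{|\log d|^2}\Big).\tag{3}$$

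*(ii) If $\Pi=0$, then either $G(u)=\tau+O(d^m)$ for every $m$, or $G(u)=\tau+\mathcal H+O(d^{m+1})$ for some even $m\ge4$. Here $\mathcal H\neq0$ is a caloric polynomial, parabolically homogeneous of degree $m$ about $(a,T)$, with $\mathcal H(\cdot,T)\ge0$.*

*(iii) If $(x_i-a_i)u_{x_i}\le0$ and $u_{x_i}\not\equiv0$ in some cylinder $B_r(a)\times(t_0,T)$, then $\Pi e_i=e_i$. If this holds for all $i$, or more generally if $\Pi=I$, then*
$$G(u(x,t))=\Big(1+O\Big(\frac{\log|\log d|}{|\log d|}\Big)\Big)\Big(\tau+\frac{|x-a|^2}{4\Lambda(|x-a|^2)}\Big).\tag{4}$$

**Theorem 2.** *Let $n\le2$ and $f'/f\to1$ at infinity. Assume either that $\Omega=\mathbb R^n$ and $u$ is bounded on $\mathbb R^n\times(0,T']$ for each $T'<T$, or that $\Omega$ is bounded and $u$ is uniformly bounded outside a compact subset of $\Omega$. Then, for $t$ near $T$,*
$$f(u)\le C(T-t)^{-1}\ \text{ in }\Omega,\qquad|\nabla u|\le C(T-t)^{-1/2}\ \text{ locally in }\Omega.$$
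*In particular, (C) holds at every blow-up point.*

Formula (4) implies (1) and (2) under their respective hypotheses. The improvements are these.

* Radial symmetry and spatial monotonicity are removed. Theorem 1 is purely local and allows nonisolated blow-up points.
* The rate conditions on $f$ are removed, and $o(1)$ is replaced by an explicit remainder.
* For $n\le2$ and $f$ as in [C1], Theorem 1 applies to every blow-up solution of the Cauchy problem with bounded nonnegative data. To my knowledge, Theorem 2 is new for $n=2$ even when $f=e^u$.
* For $n\le2$, the hypothesis $u_t\ge0$ can be deleted from the main theorem of [C1]. This includes the ball, where the origin is the only blow-up point by [CS, Theorem 3.1] (see [C1, §5]).

Every rank $k$ occurs: add dummy variables to a radial solution in dimension $k$. Case (C) cannot be extended to $n=3$, because of the nonconstant self-similar solutions of [ET].

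### Sources of the method

The unknown $G(u)$ is used as in [FI]. The weighted energy and the Pohozaev identity come from [GK], and the spectral analysis follows [FK, HV, V]. Deducing ODE behaviour from a Liouville theorem is the strategy of Merle and Zaag [MZ]. Lemma 4 is a variant of the rigidity theorems in [MZ, WWW]. Case (A) is guided by the analogy with mean convex flow [HK, CH], and Lemma 6 localizes an argument of [FM].

## 2. Preliminaries

Fix $u_*$ so large that $f\in C^2$, $f''\ge0$, $G\le1/4$ and $|f'G-q|\le1/16$ on $[u_*,\infty)$. We may increase $u_*$ later. Put
$$v=G(\max\{u,u_*\}),\qquad b(\sigma)=f'(G^{-1}(\sigma)).$$
Then $b$ is nonincreasing, $\sigma b(\sigma)\to q$ as $\sigma\to0$, and $\Lambda'=-b$. Where $u>u_*$,
$$v_t=\Delta v-1-b(v)|\nabla v|^2.\tag{5}$$

Let $K(x,\tau)$ be the heat kernel and $d\gamma=K(y,1)\,dy$. Integrals with no indicated measure, the $L^2$ norm $\|\cdot\|$, and the space $H^1$ refer to $\gamma$. The operator $\mathcal L=\Delta-\frac12y\cdot\nabla$ has eigenvalue $-m/2$ on Hermite polynomials of degree $m$. We use the standard inequalities
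$$\||y|\varphi\|\le C\|\varphi\|_{H^1},\qquad\|\nabla\varphi\|_{H^1}\le C\|\mathcal L\varphi\|,\qquad\|\nabla\varphi\|^2\le2\|\mathcal L\varphi\|^2.\tag{6}$$

Suppose $\Phi_s=\mathcal L\Phi+\Phi-N$. Decompose
$$\Phi=P+R,\qquad P=a_0+a_1\cdot y+\tfrac12y\cdot Ay-\operatorname{tr}A,$$
where $A$ is symmetric and $R$ is orthogonal to the polynomials of degree at most two. Then $\|\mathcal LR\|^2\ge\frac32\|\nabla R\|^2\ge\frac94\|R\|^2$, and
$$\begin{gathered}a_0'=a_0-\int N,\qquad a_1'=\tfrac12a_1-\tfrac12\int Ny,\qquad A'=-\int N\Big(\frac{y\otimes y}4-\frac I2\Big),\\(\|\nabla R\|^2)'\le-\tfrac13\|\mathcal LR\|^2+3\|N\|^2.\end{gathered}\tag{7}$$

Finally, let $n=2$, $\theta=|y|^2/2-2$, $F'=g$ and $D=\mathcal Lz+\tau g(z)-1$. Integration by parts gives
$$\int\theta\,\mathcal Lz=-\int y\cdot\nabla z,\qquad\int(y\cdot\nabla z)\mathcal Lz=-\tfrac14\||y|\nabla z\|^2,\qquad\int y\cdot\nabla F(z)=\int F(z)\theta.$$
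Consequently
$$\int D\theta=\tau\int g(z)\theta-\int y\cdot\nabla z,\tag{8}$$
$$\tfrac14\||y|\nabla z\|^2=\int D\,(\theta-y\cdot\nabla z)+\tau\int(F-g)(z)\,\theta.\tag{9}$$

## 3. Proof of Theorem 2

Let $g=f$ on $[u_*,\infty)$, continued in a $C^1$ way by an exponential. For $u_*$ large, $g$ is positive and convex, with $0<g'/g\le2$. Put $F(u)=\int_0^ug$. By l'Hôpital's rule, $F/g\to1$ and $gG\to1$ at infinity.

If $\Omega$ is bounded, multiply $u$ by a cutoff equal to $1$ near the given compact set. If $n=1$, add a dummy variable. We may then assume that
$$u_t-\Delta u=g(u)+S(x,t)\quad\text{in }\mathbb R^2\times[t_0,T),\qquad S\in L^\infty.$$
Moreover $u\ge0$, and $u,\nabla u,D^2u$ are bounded on compact time intervals. We may also assume that $u$ is unbounded.

The main point is that approximate self-similar solutions cannot concentrate.

**Lemma 3.** *Let $\tau_j\to0$. Let $z_j\ge0$ be $C^2$ functions on $\mathbb R^2$, each bounded together with its first two derivatives. If $D_j=\mathcal Lz_j+\tau_jg(z_j)-1\to0$ in $L^2(\gamma)$, then $z_j-G^{-1}(\tau_j)\to0$ in $H^1$.*

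*Proof.* Drop the index and put $\mu=\tau g(z)$. Then $\int\mu=1+\int D\to1$. By (8),
$$\int(1+|y|^2)\mu\le C(1+\||y|\nabla z\|).$$
Since $|F-g|\le\varepsilon g+C_\varepsilon$ for every $\varepsilon>0$, identity (9) gives $\||y|\nabla z\|\to0$.

It follows that $-\Delta z=\mu-1+o(1)$, with error small in $L^2_{\rm loc}$, and that $\mu\to1$ in distributions on $\mathbb R^2\setminus\{0\}$. Since $\mu\ge0$ and $\int\mu\to1$, no mass is left for the origin:
$$\limsup\int_{B_{2r}}\mu\,d\gamma\le\gamma(B_{2r}).$$
Fix $r$ so small that $\int_{B_{2r}}|\Delta z|\,dy\le1$ for large $j$.

Choose $r_j\in(r,2r)$ such that the oscillation of $z$ on $\partial B_{r_j}$ tends to zero, and let $c_j$ be a value of $z$ on that circle. The Brezis–Merle inequality [BM, Theorem 1] bounds $\int_Be^{\kappa|\zeta|}dy$, for $\kappa<4\pi$, uniformly over functions $\zeta$ on a disc $B$ with $\zeta|_{\partial B}=0$ and $\|\Delta\zeta\|_{L^1(B)}\le1$. Applying it to $z$ minus its harmonic extension gives
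$$\int_{B_r}e^{4|z-c_j|}\,dy\le C.$$

Integrating $\sqrt{\tau g(c_j)}\le\sqrt\mu\,e^{|z-c_j|}$ over $B_r$ shows that $\tau g(c_j)\le C$. Hence $\mu\le Ce^{2|z-c_j|}$ is bounded in $L^2(B_r)$, and $z-c_j$ is bounded in $H^2(B_{r/2})$. This sequence is precompact in $H^1\cap C^0$ on $B_{r/2}$, and its limits are constant.

Thus $\|\nabla z\|\to0$ and $\operatorname{osc}_{B_{r/2}}z\to0$. The weak convergence of $\mu$ now forces $\tau g(z(0))\to1$, that is, $z(0)-G^{-1}(\tau)\to0$. The Poincaré inequality finishes the proof. ∎

For a centre $(x_1,t_1)$ with $t_1<T$, set
$$\tau=e^{-s},\qquad z(y,s)=u(x_1+\sqrt\tau\,y,\,t_1-\tau),\qquad\psi=G^{-1}(\tau),$$
$$E=\int\Big(\tfrac12|\nabla z|^2-\tau F(z)+z-\psi\Big).$$
We have $z_s=D+1+\tau S$, $\ \tau\int g(z)=1+\int D$, and $\psi_s\to1$. Therefore
$$E'=-\|D\|^2-\tau\int DS+\tau\int(F-g)(z)+1-\psi_s\le-\tfrac12\|D\|^2+o(1)$$
as $\tau\to0$, uniformly in the centre.

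Fix a small $\varepsilon>0$. By Lemma 3, there are $\nu,\tau_*>0$ such that, for every centre with $t_1>T-\tau_*$ and every $\tau\le\tau_*$,
$$\|z-\psi\|_{H^1}\le\varepsilon\qquad\text{or}\qquad E'\le-\nu.\tag{10}$$
The first alternative implies $E\le1$. At $\tau=\tau_*$, $E$ is bounded uniformly in the centre. Hence $E\le C$ for all $\tau\le\tau_*$.

Let $t$ be close to $T$ and put $m=\sup_{\mathbb R^2\times[t_0,t]}u$. Choose the centre so that $t_1\le t$ and $u(x_1,t_1)\ge m-1$. Then $t_1\to T$ as $t\to T$. At $\tau_1=G(m)$, Duhamel's formula gives
$$\int z\ge m-1-\tau_1(g(m)+C)\ge m-C.$$
Also $\tau_1F(z)\le C$. Thus $E\ge-C$ at $\tau=\tau_1$. By (10) and the upper bound on $E$, there is $\tau\in[\tau_1,L\tau_1]$, with $L$ independent of $t$, at which $\|z-\psi\|\le\varepsilon$.

We claim that $t_2:=t_1+\tau/2\ge T$. Otherwise,
$$\bar u(t')=\int u(x,t')K(x-x_1,t_2-t')\,dx$$
is bounded on $[t_1-\tau,t_2)$. Since $K(\cdot,\frac32)/K(\cdot,1)\in L^2(\gamma)$, its initial value is at least $\psi-C_0\varepsilon$, with $C_0$ absolute. Jensen's inequality gives $\bar u'\ge g(\bar u)-C\ge\frac9{10}g(\bar u)$. Hence
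$$\tfrac{27}{20}\tau\le G(\psi-C_0\varepsilon)\le e^{2C_0\varepsilon}\tau,$$
which is false for small $\varepsilon$.

Therefore $T-t\le T-t_1\le LG(m)/2$, and so $g(u)\le C/(T-t)$. The gradient bound follows from Duhamel's formula and
$$\int_{t_0}^t(t-t')^{-1/2}(T-t')^{-1}dt'\le C(T-t)^{-1/2}.$$
Since $fG\to1$, the two bounds imply (C). ∎

## 4. Ancient solutions

The scaling limit of (5) is
$$v_t=\Delta v-1-q\frac{|\nabla v|^2}v,\qquad v>0\quad\text{in }\mathbb R^n\times(-\infty,0).\tag{11}$$
If $q=1$, then $U=-\log v$ solves $U_t-\Delta U=e^U$. If $q>1$, then $U=v^{1-q}$ solves $U_t-\Delta U=(q-1)U^p$ with $p=q/(q-1)$. In this section,
$$s=-\log|t|,\qquad W(y,s)=v(\sqrt{|t|}\,y,t)/|t|.$$

**Lemma 4.** *Let $v$ solve (11), with $W\ge\delta>0$ and $|\nabla\log W|\le C$. Suppose that $W\to1$ in $C^1_{\rm loc}$ as $s\to-\infty$, and that $\int\Delta W\le C\|W-1\|_{H^1}^2$. Then $\nabla v\equiv0$.*

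*Proof.* The function $\Phi=W-1$ satisfies $\Phi_s=\mathcal L\Phi+\Phi-N$, with $N=q\nabla\log W\cdot\nabla\Phi$. It grows at most exponentially in $y$, as do its derivatives, and $\Phi\to0$ in $H^1$ as $s\to-\infty$. Splitting into a large ball and its complement and using (6), we get $\|N\|\le o(1)\|\mathcal L\Phi\|$.

Put $X=\|\nabla P\|^2$ and $Y=\|\nabla R\|^2$. By (7), for each $\nu>0$ and all sufficiently negative $s$,
$$(Y-\nu X)'\le-\tfrac13\|\mathcal LR\|^2+o(1)(X+\|\mathcal LR\|^2)\le-\tfrac14(Y-\nu X).$$
Integrating from $-\infty$ gives $Y\le\nu X$. Thus $Y\le o(1)X$.

The function $v+t$ is subcaloric and $v>0$. Comparison up to time $0$ gives $e^\Delta\Phi\ge0$, that is,
$$a_0+a_1\cdot y+\tfrac12y\cdot Ay+e^\Delta R(y)\ge0.$$
Here $|e^\Delta R(y)|\le C_y\|R\|$. By hypothesis, we also have $\operatorname{tr}A\le C(a_0^2+X)$.

We claim that $X\le Ca_0^2$ near $s=-\infty$. If not, divide by $\sqrt X$ along a sequence on which $a_0/\sqrt X\to0$. In the limit we obtain a nonzero, nonnegative polynomial $\bar a_1\cdot y+\frac12y\cdot\bar Ay$ with $\operatorname{tr}\bar A\le0$. This is impossible.

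Since $0\le N\le C|\nabla\Phi|^2$, it follows that $a_0'=a_0+O(a_0^2)$. Hence $a_0=O(e^{3s/4})$ and $\|\nabla\Phi\|^2=O(e^{3s/2})$. On the other hand,
$$(\|\nabla\Phi\|^2)'=-2\|\mathcal L\Phi\|^2+2\|\nabla\Phi\|^2+2\int N\mathcal L\Phi.$$
By (6), the right side is at most $\frac54\|\nabla\Phi\|^2$ near $-\infty$. So $\nabla\Phi=0$ there. The right side is at most $C\|\nabla\Phi\|^2$ for all $s$, so $\nabla\Phi\equiv0$. ∎

**Proposition 5.** *A solution of (11) is independent of $x$ in each of the following cases:*

* *(a) $v_t\le-\delta<0$;*
* *(b) $q>\max\{1,(n+2)/4\}$;*
* *(c) $n\le2$, $q=1$, $v\ge\delta|t|$ and $|\nabla\log v|\le C|t|^{-1/2}$.*

*Proof of (b).* This case is known. Here $(n-2)p<n+2$. Quittner's Liouville theorem [Q] and [PQS, Theorem 3.1] give $U\le C|t|^{-1/(p-1)}$. By [MZ], every nonnegative ancient solution satisfying this bound is independent of $x$.

*Proof of (a).* **Step 1: a Harnack estimate.** We show that
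$$v(x,t)\le C_0\max\{v(x_1,t_1),\,|x-x_1|^2,\,t_1-t\}\qquad(t\le t_1<0).\tag{12}$$
By translation and scaling, it suffices to consider a solution defined for $t\le0$, with $\inf v>0$ and $v(0,0)\le1$, and to prove $v\le C_0$ on $B_1\times[-1,0]$. Write $\tau=-t$, so that $v\ge\delta\tau$.

The bounded function $h=v^{-q}$ satisfies $h_t-\Delta h\le Vh$, where $V=q/v\le C/\tau$. Put $J(t)=\int h^2K(x,\tau)\,dx$. In the integrated sense,
$$J'\le2\int(Vh^2-|\nabla h|^2)K\,dx.$$
Gross's logarithmic Sobolev inequality [Gr] reads
$$\int h^2\log(h^2/J)K\,dx\le4\tau\int|\nabla h|^2K\,dx.$$
Together with Jensen's inequality, it gives
$$J'\le\frac J{2\tau}\log\int e^{4\tau V}K\,dx\le CJ\int VK\,dx\le CJ^{1+1/(2q)}.$$
Since $J(0^-)\ge1$, we obtain $J\ge c$ on $[-3,0)$.

If $q=1$, this bound provides a point at time $-1$, within a fixed distance of the origin, where $U\ge-C$. Also $U\le C$ for $t\le-1$. The parabolic Harnack inequality for $C-U$, whose equation has a bounded right side, gives $v\le C$ on $B_1\times\{-2\}$.

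If $q>1$, the bound on $J$ shows that $U(\cdot,-3)$ has integral at least $c$ over a fixed ball. Since $U$ is nonnegative and supercaloric, again $v\le C$ on $B_1\times\{-2\}$.

In both cases, monotonicity in time proves (12).

Apply (12) in both directions and use monotonicity. It follows that $v$ is comparable to $v(x_1,t_1)$ on the backward cylinder of radius $c\sqrt{v(x_1,t_1)}$ at $(x_1,t_1)$. Interior estimates yield
$$|\nabla v|^2\le Cv,\qquad\delta\le-v_t\le C.$$

**Step 2: a monotone quantity.** Put $\eta=-v_t$, $\xi=\nabla\log v$, $\zeta=\nabla\log\eta$ and $H=\eta^{-2q}$. Differentiating (11) in time gives
$$H_t-\Delta H=2qH\big(2q\,\xi\cdot\zeta-q|\xi|^2-(2q+1)|\zeta|^2\big)\le-q^2H|\xi|^2.$$
Fix $(x_1,t_1)$. The bounded function $I(t)=\int HK(x-x_1,t_1-t)\,dx$ is therefore nonincreasing, and
$$\int_{-\infty}^{t_1}\!\int|\nabla\log v|^2K(x-x_1,t_1-t)\,dx\,dt<\infty.$$

By Step 1, the functions $\lambda^{-2}v(\lambda x,\lambda^2t)$ are precompact in $C^{2,1}_{\rm loc}$ as $\lambda\to\infty$. The finite integral shows that every limit is independent of $x$. By (12), every limit equals $-t$.

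Thus $W\to1$ in $C^1_{\rm loc}$, and $H(x_1,t_1)\le I(-\infty)=1$. This means $v_t\le-1$, or equivalently $\Delta W\le q|\nabla W|^2/W$. Lemma 4 applies.

*Proof of (c).* We may assume $n=2$. The function $w=-\log W$ solves $w_s=\mathcal Lw+e^w-1$, with $w\le C$ and $|\nabla w|\le C$. The energy
$$E=\int\big(\tfrac12|\nabla w|^2-e^w+w\big)$$
is bounded above and satisfies $E'=-\|w_s\|^2$. For $s\le0$, the inequality $E(s)\ge E(0)$ gives $\int w\ge-C$, and hence $|w|\le C(1+|y|)$.

The time translates of $w$ are therefore precompact as $s\to-\infty$, and their limits are stationary. Use (9) with $F(z)=g(z)=e^z$ and $\tau=1$. It shows that each limit is constant, hence zero. So $w\to0$ in $C^1_{\rm loc}$ and $E\to-1$.

Identity (9) also gives
$$\Big(\int w\theta\Big)'=\tfrac14\||y|\nabla w\|^2+\int w_s\,y\cdot\nabla w\ge-\|w_s\|^2=E'.$$
Thus $\int w\theta\ge E+1\ge-\int(e^w-1-w)$. Since $W\ge\delta$,
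$$|w+W-1|+|e^w-1-w|\le C(W-1)^2.$$
By (6), $2\int\Delta W=\int(W-1)\theta\le C\|W-1\|_{H^1}^2$. Lemma 4 applies. ∎

## 5. ODE behaviour near a blow-up point

From now on $a=0$ and $\tau=T-t$.

**Lemma 6.** *Under (A), there is $\delta>0$ such that $u_t\ge\delta f(u)$ near $(0,T)$ wherever $u\ge u_*$.*

*Proof.* Let $\mathcal D=\partial_t-\Delta-f'(u)$. We have $\mathcal Du_t=0$, $f'(u)\ge-C$ and $u_t\not\equiv0$. By the strong maximum principle and comparison, $u_t\ge c_0>0$ on some cylinder $\overline B_{4r}\times[t_0,T)$. Increase $u_*$ so that $u(\cdot,t_0)<u_*$ on this ball.

For $\zeta(x,t)>0$ and a function $k(u)$ with $k,k''>0$, completing a square gives
$$\frac{\mathcal D(\zeta k)}{\zeta k}\le\frac{\zeta_t-\Delta\zeta}\zeta+\Big(\frac{k'f}k-f'\Big)+\frac{k'^2}{kk''}\frac{|\nabla\zeta|^2}{\zeta^2}.\tag{13}$$
We compare $u_t$ with $\zeta k$ twice on the set $\{u\ge u_*\}$. At a first interior contact point, the left side of (13) is nonnegative. In both comparisons, a small factor $\varepsilon$ excludes contact on $\{u=u_*\}$.

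First take
$$k=G^{-\mu},\qquad\mu=q-\tfrac18,\qquad\zeta=\varepsilon\chi^{2\mu},$$
where $\chi\in C_c^\infty(B_{4r})$ is a cutoff equal to $1$ on $B_{2r}$. Then $k'^2/(kk'')=\mu/(\mu+1-f'G)\le C$, so the right side of (13) is at most $C\chi^{-2}-1/(16v)$. At a contact point, $\varepsilon(\chi^2/v)^\mu\ge c_0$. For small $\varepsilon$ the right side is therefore negative, and there is no contact.

Thus $u_t\ge\varepsilon v^{-\mu}$ on $\overline B_{2r}\cap\{u\ge u_*\}$. Since $f(u)\le Cv^{-q-1/8}$, this gives $-v_t\ge cv^{1/4}$. Integrating up to $T$, we obtain on the same set
$$v\ge c\tau^{4/3},\qquad u_t\ge c\tau^{1/3}f(u).\tag{14}$$

Next take $k=f(1-\sqrt G)$. Then $0<k'\le C/G$ and $k''\ge1/(4fG^{3/2})$. Both $k'f/k-f'$ and $k'^2/(kk'')$ are at most $Cv^{-1/2}\le C\tau^{-2/3}$. Let
$$\zeta=\varepsilon e^{L\tau^{1/6}}(\chi^4+\tau^{1/3}),$$
where now $\chi\in C_c^\infty(B_{2r})$ equals $1$ on $B_r$. We have $|\Delta\zeta|/\zeta+|\nabla\zeta|^2/\zeta^2\le C\tau^{-1/6}$. The right side of (13) is at most $(C-L/6)\tau^{-5/6}$, which is negative for large $L$. For small $\varepsilon$, (14) excludes contact on $\partial B_{2r}$. Hence $u_t\ge\zeta k$, which proves the lemma. ∎

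**Proposition 7.** *Under (A), (B) or (C), as $(x,t)\to(0,T)$,*
$$v\to0,\qquad v_t\to-1,\qquad|\nabla v|^2/v\to0.$$

*Proof.* Fix $\varepsilon\in(0,\frac12]$. Call a point *bad* if $|v_t+1|+|\nabla v|^2/v>\varepsilon$. Suppose that there are bad points $(x_j,t_j)\to(0,T)$ with $\lambda_j^2:=v(x_j,t_j)\to0$.

**Selection of points.** Fix $R_j=\lambda_j^{-1/2}$. If the backward cylinder of radius $R_j\lambda_j$ at $(x_j,t_j)$ contains a bad point with $v<\lambda_j^2/4$, move to that point and update $\lambda_j$, keeping $R_j$ fixed. Repeat this step. The total displacement tends to zero with $j$. The process stops, because time does not increase and $v$ is bounded below on compact sets.

At the final points, set
$$v_j(x,t)=\lambda_j^{-2}v(x_j+\lambda_jx,t_j+\lambda_j^2t).$$
On $B_{R_j}\times[-R_j^2,0]$, we have $\partial_tv_j\le-\frac12$ and $|\nabla\sqrt{v_j}|\le\frac12$ wherever $v_j<\frac14$. Since $v_j(0,0)=1$,
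$$v_j\ge\min\{\tfrac14,\tfrac{|t|}2\},\qquad v_j\ge\tfrac1{16}\ \text{ for }|x|\le\tfrac12.\tag{15}$$

**Compactness.** Let $u_j=u(x_j,t_j)$. In the rescaled variables, put
$$U_j=\frac u{u_j}\quad(q>1),\qquad U_j=\frac{u-u_j}{f(u_j)G(u_j)}\quad(q=1).$$
Then $\partial_tU_j-\Delta U_j=f_j(U_j)$ and $v_j=G_j(U_j)$, for rescalings $f_j,G_j$ of $f,G$. Since $(fG)'\to q-1$, the pair $(f_j,G_j)$ converges locally to $((q-1)U^p,U^{1-p})$ if $q>1$, and to $(e^U,e^{-U})$ if $q=1$. Wherever $v_j\ge c$, the quantities $U_j$, $|f_j(U_j)|$ and $|f_j'(U_j)|$ are bounded above.

We also need lower bounds for $U_j$. If $q>1$, then $U_j\ge0$.

If $q=1$, use (15) and the Harnack inequality for $C-U_j$ at scale $\sqrt{|t|}$. This gives $U_j(0,t)\ge-C$ for small $|t|$. A further application gives local lower bounds on $\mathbb R^n\times(-\infty,0)$. Under (A), these extend to $t=0$ by monotonicity. Under (C), monotonicity of $f$ for large $u$ and the gradient bound give
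$$-U_j\le2v_j\le C\exp(C|t|^{-1/2})\qquad(|x|\le\tfrac12,\ -1\le t<0).$$
Apply Duhamel's formula to $\chi U_j$, with $\chi\in C_c^\infty(B_{1/2})$ equal to $1$ on $B_{1/4}$. At points of $B_{1/8}$, the cutoff terms from time $t'$ carry a factor at most $Ce^{-c/|t'|}$. So $U_j$ is bounded there up to $t=0$.

By Schauder estimates, a subsequence converges in $C^{2,1}_{\rm loc}$ on $\mathbb R^n\times(-\infty,0)$, and also in a backward neighbourhood of $(0,0)$ including its top. If $q>1$, the limit is positive, by $U(0,0)=1$, the strong maximum principle and uniqueness of bounded solutions.

The limit of $v_j$ solves (11) and satisfies the corresponding hypothesis of Proposition 5. In case (A), this uses Lemma 6. The limit is therefore independent of $x$, contradicting the badness of $(x_j,t_j)$.

**Conclusion.** For each $\varepsilon$, we have shown that points near $(0,T)$ with $v$ small are not bad. It remains to prove $v\to0$.

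Take $\varepsilon=\frac12$ and integrate $|v_t|\le\frac32$ backward in time from a blow-up sequence. This gives $v(0,t)\le\frac32(T-t)$ for $t$ near $T$. By continuity, $v(\cdot,t)<2(T-t)$ near $0$. The same bound holds there at all later times, since $v_t<0$ wherever $v$ is small. Hence $v\to0$. ∎

## 6. Proof of Theorem 1

Proposition 7 gives $u\to\infty$ and $u_t/f(u)\to1$. It also gives $v\ge\tau/2$ and $\sqrt v=\sqrt\tau+o(d)$ near $(0,T)$.

Let $\chi$ be a cutoff with small support, equal to $1$ on $B_r$. For $t$ near $T$, define
$$\phi=\chi\,(v-\tau),\qquad N=\Delta\phi-\phi_t.$$
Then $N$ is bounded and $|\phi|+d|\nabla\phi|=o(d^2)$. For every $\varepsilon>0$, there is $r_\varepsilon>0$ such that
$$0\le N=b(v)|\nabla\phi|^2\le\min\{\varepsilon^2,C|\nabla\phi|^2/\tau\}\qquad(d\le r_\varepsilon).\tag{16}$$

Put $y=x/\sqrt\tau$, $s=-\log\tau$ and $\Phi=\phi/\tau$. Then $\Phi_s=\mathcal L\Phi+\Phi-N$ and $|\nabla\Phi|\le C(1+|y|)$. As $s\to\infty$, $\Phi\to0$ locally uniformly and in $H^1$.

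### 6.1. From Gaussian estimates to a full neighbourhood

**Lemma 8.** *Let $\omega(\rho)=1/|\log\rho|$, or $\omega(\rho)=\rho^\alpha$ with $\alpha>0$. Suppose that $\|\Phi\|_{H^1}\le C\omega(\sqrt\tau)$. Then, for small $d$ and with $t_d=T-2d^2$,*
$$|\phi|+d|\nabla\phi|\le Cd^2\omega(d),$$
$$\phi(x,t)=\big[e^{(t-t_d)\Delta}\phi(t_d)\big](x)+O\big(d^2\omega(d)^2|\log\omega(d)|\big).$$

*Proof.* Since $|x|\le d$ and $d^2\le t-t_d\le2d^2$, the Cauchy–Schwarz inequality gives, for any $\varphi$,
$$|e^{(t-t_d)\Delta}\varphi|(x)\le C\|\varphi(\sqrt2\,d\,\cdot)\|.\tag{17}$$
This bounds the linear term in Duhamel's formula from time $t_d$, and also its gradient.

For $\nu>0$, set
$$S_\nu=\sup_{d\le r_\varepsilon}\frac{|\nabla\phi|}{d(\omega(d)+\nu)}<\infty.$$
Fix $(x,t)$ with $d\le r_\varepsilon$, and put $\Gamma=S_\nu d(\omega(d)+\nu)$. Consider a point $(x-\sqrt h\,\xi,t-h)$ with $0<h<t-t_d$. Its parabolic distance $d'$ from $(0,T)$ is at most $Cd(1+|\xi|)$, and its remaining time is at least $h$. By (16), at this point
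$$|N|\le(1+|\xi|)^\kappa\big[C\min\{\varepsilon^2,\Gamma^2/h\}+C_\varepsilon\omega(d)^2\big].\tag{18}$$
Here $\kappa$ depends only on $\omega$, and $C$ is independent of $\varepsilon$ and $\nu$. The last term covers $d'>r_\varepsilon$, where $d(1+|\xi|)\ge cr_\varepsilon$.

Since $\int_0^\infty h^{-1/2}\min\{\varepsilon^2,\Gamma^2/h\}\,dh=4\varepsilon\Gamma$, Duhamel's formula gives
$$|\nabla\phi(x,t)|\le C_\varepsilon d\,\omega(d)+C\varepsilon\Gamma.$$
Thus $S_\nu\le C_\varepsilon+C\varepsilon S_\nu$. Fix $\varepsilon$ small and let $\nu\to0$. This proves the gradient bound, and (18) now holds with $\Gamma=Cd\,\omega(d)$. The other assertions follow from
$$\int_0^{2d^2}\min\{1,d^2\omega^2/h\}\,dh\le Cd^2\omega^2|\log\omega|.\qquad∎$$

### 6.2. Reduction to a matrix equation

Use the decomposition of Section 2. By (16),
$$N\le C|\nabla P|^2+C\varepsilon|\nabla R|\qquad(d\le r_\varepsilon).$$
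The remaining region has superexponentially small Gaussian measure. Put
$$X=a_0^2+|a_1|^2,\qquad Y=\|\nabla R\|^2,\qquad Z=|A|^4+e^{-s/10},\qquad\Sigma=X+Y+Z.$$
Then $\Sigma\to0$ and $\|N\|^2\le CZ+o(\Sigma)$. By (7),
$$X'\ge\tfrac12X-C_1Z-o(\Sigma),\qquad Y'\le-\tfrac12Y+C_1Z+o(\Sigma),\qquad|Z'|\le\tfrac1{10}Z+o(\Sigma).$$

Let $C_2=20C_1$. For large $s$,
$$(X-Y-C_2Z)'\ge\tfrac14(X-Y-C_2Z).$$
Boundedness forces $X\le Y+C_2Z$. It then follows that $(Y-C_2Z)'\le-\frac14(Y-C_2Z)$. Hence
$$X+Y\le CZ.\tag{19}$$

Set $\ell=\Lambda(\tau)$ and $Q=d\ell/ds=\tau b(\tau)$. Then $Q\to q$ and $\ell\sim qs$. The vector $\Xi=\nabla\Phi-Ay$ satisfies $\|\Xi\|\le CZ^{1/2}$ and $|\Xi|\le C(1+|y|)$. On $|x|<r$,
$$\big|N-Q|Ay|^2\big|\le|\tau b(\tau(1+\Phi))-Q|\,|Ay|^2+C|Ay||\Xi|+C|\Xi|^2.$$
By Hölder's inequality, $\int(1+|y|^2)|\Xi|^2\le C\|\Xi\|^{3/2}$. Also $\int|Ay|^2(y\otimes y/4-I/2)=2A^2$. Thus (7) gives
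$$\frac{dA}{d\ell}=-2A^2+O\big((|A|+\beta(s))|A|^2+e^{-c\ell}\big),\tag{20}$$
where
$$\beta(s)=\int_{|x|<r}|\tau b(\tau(1+\Phi))-\tau b(\tau)|\,(1+|y|)^4\,d\gamma.$$
By dominated convergence, $\beta(s)\to0$.

### 6.3. Proof of (i)

By Weyl's inequality, the ordered eigenvalues of $A$ satisfy the scalar version of (20) almost everywhere, with the same error. Put $\lambda_+=\max\{\lambda_{\max},0\}$ and $\lambda_-=\max\{-\lambda_{\min},0\}$. For large $\ell$,
$$\frac d{d\ell}(\lambda_--\lambda_+)\ge2\lambda_-^2+2\lambda_+^2-o(|A|^2)-Ce^{-c\ell}\ge-Ce^{-c\ell}.$$
Since $A\to0$, we get $\lambda_-\le\lambda_++Ce^{-c\ell}$. Consequently $d\lambda_+/d\ell\le-\lambda_+^2+Ce^{-c\ell}$, and so $|A|\le C/\ell$.

By (19), $\|\Phi\|_{H^1}\le C/s$. Lemma 8 yields
$$|\Phi|+|\nabla\Phi|\le C(1+|y|)^3/s.\tag{21}$$

Convexity of $f$ now replaces a rate condition. Since $b(\sigma)\le C/\sigma$, a change of variables shows that, for $0<\rho\le\frac12$,
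$$\int_{\tau/e}^{\tau}\big[b((1-\rho)\sigma)-b((1+\rho)\sigma)\big]\,d\sigma\le C\rho.$$
Take $\rho=C(1+|y|)^3/s$ and use (21) and the monotonicity of $b$. Where $\rho>\frac12$, use instead the boundedness of $\tau b(\tau(1+\Phi))$. We obtain
$$\int_s^{s+1}\beta(s')\,ds'\le C/s.$$

Let $M=2\ell A$ and $\sigma=\log\ell$. Then $M$ is bounded, and (20) becomes
$$\frac{dM}{d\sigma}=M-M^2+\mathcal E,\qquad\mathcal E\to0,\qquad\int_\sigma^\infty|\mathcal E|\,d\sigma'\le Ce^{-\sigma}.$$
Each eigenvalue is a bounded solution of $\mu'=\mu-\mu^2+O(|\mathcal E|)$, so it tends to $0$ or $1$. Variation of constants gives the rate $O(\sigma e^{-\sigma})$; one integrates backward from infinity near $0$, and forward near $1$.

Thus $|M-M^2|=O(\sigma e^{-\sigma})$. Integrating the matrix equation gives $M=\Pi+O(\sigma e^{-\sigma})$, where $\Pi$ is an orthogonal projection. With $k=\operatorname{rank}\Pi$, (19) gives
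$$\Phi=\frac{|\Pi y|^2-2k}{4\Lambda(\tau)}+O\Big(\frac{\log s}{s^2}\Big)\quad\text{in }H^1.\tag{22}$$

Insert (22), at time $t_d$, into Lemma 8, and bound the remainder by (17). The polynomial $|\Pi x|^2-2k(T-t)$ is caloric, and $\Lambda(2d^2)=\Lambda(d^2)+O(1)$. This proves (3).

### 6.4. Proof of (ii)

If $\Pi=0$, then $|A|=O(\ell^{-3/2})$, which is integrable. Integrating (20) from infinity gives, for large $\ell$,
$$\sup_{[\ell,\infty)}|A|\le\tfrac12\sup_{[\ell,\infty)}|A|+Ce^{-c\ell}.$$
By (19), there is $\alpha>0$ such that
$$\|\Phi\|_{H^1}\le C\tau^{\alpha/2}.\tag{23}$$

Whenever (23) holds, Lemma 8 and (16) give $\|N\|\le C\tau^\alpha$. Variation of constants in the Hermite expansion then gives, for every $\alpha'<\alpha$,
$$\Phi=\sum_{m<2+2\alpha}\tau^{m/2-1}h_m(y)+O(\tau^{\alpha'})\quad\text{in }H^1,\tag{24}$$
where $\mathcal Lh_m=-\frac m2h_m$. If all these $h_m$ vanish, then (23) holds with $3\alpha/2$ in place of $\alpha$. If this continues indefinitely, Lemma 8 gives $\phi=O(d^m)$ for every $m$.

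Otherwise, let $m$ be the least index with $h_m\ne0$. Since $\Phi\to0$, we have $m\ge3$, and (23) holds with $\alpha=m-2$. Let $\mathcal H=\tau^{m/2}h_m(x/\sqrt\tau)$, which is a homogeneous caloric polynomial. By (24), (17) and Lemma 8,
$$\phi=\mathcal H+O(d^{m+1}+d^{2+2\alpha'})\qquad\text{for every }\alpha'<m-2.$$
In particular, the error is $o(d^m)$. Since $v>0$, letting $t\to T$ shows that the nonzero homogeneous polynomial $\mathcal H(\cdot,T)$ is nonnegative. Hence $m$ is even and $m\ge4$. The error is then $O(d^{m+1})$.

### 6.5. Proof of (iii)

Take $i=1$. By (22), $y_1(\Pi y)_1\ge0$ for all $y$. Hence $\Pi e_1=e_1$ or $\Pi e_1=0$. Suppose that $\Pi e_1=0$. Then
$$\|\partial_1\Phi\|=O(s^{-2}\log s).\tag{25}$$

After a reflection, we may assume that $-u_{x_1}\ge0$ is not identically zero on $\{x_1>0\}$. Comparison and Hopf's lemma give $-u_{x_1}\ge cx_1$ for $x_1>0$ near $(0,T)$. There, put
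$$\zeta=\log\frac{v_{x_1}}{x_1}=\log\frac{-u_{x_1}}{x_1}-\Lambda(v),\qquad\widetilde\Delta=\Delta+\frac2{x_1}\partial_1.$$
We have $|\zeta|\le C(|\log\tau|+|\log x_1|)$.

The quotient $p=-u_{x_1}/x_1$ solves $p_t-\widetilde\Delta p=b(v)p$. Using (5) and $b'\le0$, we obtain
$$\zeta_t-\widetilde\Delta\zeta\ge-b(v)^2|\nabla v|^2-2b(v)\,\frac{v_{x_1}}{x_1}.$$

The backward heat kernel of $\widetilde\Delta$ is the probability measure
$$d\nu=\tau^{-1}x_1^2K(x,\tau)\mathbf 1_{\{x_1>0\}}\,dx.$$
Integrate the last inequality against $\chi_1\,d\nu$, where $\chi_1$ is a smaller cutoff. The weight $x_1^2$ removes the boundary terms at $x_1=0$, and the cutoff errors are bounded by Gaussian decay. Therefore
$$\frac d{ds}\int\chi_1\zeta\,d\nu\ge-C\int y_1^2|\nabla\Phi|^2\,d\gamma-C\|\partial_1\Phi\|-Ce^{-s}.$$
By (21) and (25), the right side is integrable. Hence $\int\chi_1\zeta\,d\nu\ge-C$. Jensen's inequality now gives
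$$0<c\le\int\chi_1e^\zeta\,d\nu+\int(1-\chi_1)\,d\nu\le C\|\partial_1\Phi\|+o(1),$$
which contradicts (25). Thus $\Pi e_1=e_1$.

Finally, suppose that $\Pi=I$. We have
$$\tau+\frac{|x|^2}{4\Lambda(d^2)}\ge\frac{cd^2}{|\log d|},\qquad\Big|\frac{|x|^2}{\Lambda(d^2)}-\frac{|x|^2}{\Lambda(|x|^2)}\Big|\le\frac{C|x|^2\log(d/|x|)}{|\log d|^2}\le\frac{Cd^2}{|\log d|^2}.$$
So (3) implies (4). This completes the proof of Theorem 1. ∎
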